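\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^\ast}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Db}{\mathsf{D}^{\mathrm b}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Dgm}{Dgm}
\DeclareMathOperator{\Len}{Len}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\PH}{PH}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
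\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Projected barcodes determine the convolution distance along paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Linear projected barcodes reduce a sheaf on a normed vector space, or a multi-parameter persistence module, to a family of ordinary barcodes. They give lower bounds for the convolution distance. We prove that they also give sharp upper bounds: along any continuous path of tame sheaves, the distance between the endpoints is at most the supremum, over linear forms, of the length of the vineyard of projected barcodes. The duality that Berkouk and Petit asked about, which fails for pairs of sheaves, therefore holds exactly for lengths. We deduce a min--max formula for the interleaving distance. We also prove an inverse Lipschitz bound with optimal dependence on the number of bars and, over a finite field, that projected barcodes detect precompactness. This yields a counterpart from below to Lesnick's universality theorem: over a finite field, no length metric smaller than the interleaving distance dominates the $\gamma$-linear projected distance.
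\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One-parameter persistence rests on the isometry theorem. The interleaving distance $d_I$ is defined by the existence of certain morphisms, and yet it can be read off barcodes. With $n\geq 2$ parameters, $d_I$ remains the reference: over a prime field it is the largest stable distance \cite{Les}. It is however NP-hard to compute \cite{BBK}, and in practice one replaces it by lower bounds drawn from families of ordinary barcodes.

Berkouk and Petit \cite{BP} obtain such families by direct image. They regard a persistence module as a sheaf $F$ on a normed vector space $\V$, so that $d_I$ becomes the convolution distance $\dist$ of Kashiwara and Schapira \cite{KS18}, and they compare the barcodes of $\RR f_!F$ for functions $f\colon\V\to\R$. Taking the supremum over linear forms of norm at most one, or over all $1$-Lipschitz functions, gives two \emph{integral sheaf metrics}, which satisfy
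\[
\delta_{\mathfrak L}\leq\delta_{\mathrm{Lip}}\leq\dist .
\]
The linear one is accessible to one-parameter software, and has been studied further in \cite{FOP,CFF}. By analogy with integral probability metrics, Berkouk and Petit ask when the Lipschitz one equals $\dist$ \cite[\S6.7]{BP}. This is a converse problem: one has to produce morphisms of sheaves out of matchings of barcodes.

For a pair of sheaves this cannot be done in general, because barcodes do not record monodromy (Section \ref{s:example}). We show that the obstruction disappears along paths. Let $(F_t)_{0\le t\le1}$ be a continuous path of tame sheaves. Each linear form $u$ turns it into a path of persistence diagrams, that is, a vineyard \cite{CEM}. Write $\Len_u(F_\bullet)$ for its length in the bottleneck distance. Our main result, Theorem \ref{th:main}, is the inequality
\begin{equation}\label{eq:main}
\dist(F_0,F_1)\ \leq\ \sup_{\|u\|=1}\Len_u(F_\bullet).
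\end{equation}
It holds in every dimension and over every field. The $F_t$ may be complexes and need not be constructible, and the path is only assumed continuous. No constant is lost. The supremum stands outside the length, so a single direction, fixed along the whole path, accounts for the displacement up to an arbitrarily small error.

It follows that $\delta_{\mathfrak L}$, $\delta_{\mathrm{Lip}}$ and $\dist$ assign the same length to every such path. For finitely presented $n$-parameter modules we get an exact formula,
\[
d_I(M,M')=\min_{\text{paths from $M$ to $M'$}}\ \sup_{\|u\|=1}\ \Len_u .
\]
The lower bound of \cite{BP} lets each direction choose its own path of barcodes. The interleaving distance is what one obtains when a single path of modules has to serve all directions.

One may still hope for a cheaper metric, between the projected distance and $d_I$, which separates modules and in which modules can be interpolated. Over a finite field we rule this out (Theorem \ref{th:unique}). Every metric between these two bounds has the same topology and the same lengths as $d_I$. Hence \emph{$d_I$ is the only length metric among them}.

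The closest earlier result that we know is due to Vipond \cite{Vip}, who was inspired by the work of Carri\`ere and Oudot on Reeb graphs \cite{CO}. He proves that the length metric induced by the matching distance on finitely presented modules lies between $d_I/34$ and $d_I$. His argument manipulates finite presentations and restrictions to lines. Neither is available here, and our method is different. Two of its ingredients have precedents in symplectic topology. Interleavings are extracted from sheaves on a product with an interval in \cite{GS,AI}, under a hypothesis on the microsupport, which we replace by a hypothesis on barcodes alone. Fiberwise bounds are turned into global ones in \cite{Vit}.

\subsection*{Structure of the paper}

\subsubsection*{Section 2} We fix notation and define tame sheaves. This class contains the constructible sheaves with compact support, the sublevel sets persistence of continuous maps on finite complexes, and the finitely presented modules.

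\subsubsection*{Section 3} We show that a long enough composite of morphisms that vanish on the cohomology of half-spaces is zero (Proposition \ref{p:nil}). This is how information on linear projections is transferred to $\V$.

\subsubsection*{Section 4} This is the core of the paper. We glue a finite chain of nearby sheaves into a sheaf on $\V\times I$ and thicken it by convex bodies that shrink, in each direction, at the speed of the vineyard. This produces two sheaves that are interleaved by construction. A combinatorial argument on vines shows that they are close to the two ends of the chain (Proposition \ref{p:glue}). The point is that the errors do not accumulate along the chain.

\subsubsection*{Section 5} We prove \eqref{eq:main}. We also prove that if the barcodes stay within $\theta$ of their initial position, the sheaf moves by $O((N+1)\theta)$, where $N$ counts the bars longer than $\theta$ (Theorem \ref{th:light}). An example shows that the order $N$ is optimal and that paths cannot be dispensed with.

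\subsubsection*{Section 6} Over a finite field, we prove that a bounded family of sheaves is totally bounded as soon as its projected barcodes are (Theorem \ref{th:compact}). We deduce that all intermediate metrics have the same lengths.

\subsubsection*{Section 7} We specialize to persistence modules. There $\dist$ is itself a length metric, which we do not claim for general complexes.

\section{Sheaves and projected barcodes}

Throughout, $\kk$ is a field and $\V$ is a real normed vector space of dimension $n\geq1$. We write $B_r$ for its closed ball of radius $r$ and $\Sph$ for the unit sphere of the dual norm. Distances take values in $[0,\infty]$. We follow \cite{KS90} for sheaves, and we set
\[
\nu=(n+1)(n+2).
\]

\subsection{Convolution distance}

Let $\star$ be the convolution with proper supports on $\Db(\kk_\V)$. Put $K_r=\kk_{B_r}$, and let $\chi_r\colon K_r\star F\to F$ be the natural morphism. Two objects $F,G$ are \emph{$r$-isomorphic} if there are morphisms $K_r\star F\to G$ and $K_r\star G\to F$ whose two composites are $\chi_{2r}$. The infimum of such $r$ is $\dist(F,G)$. We use two facts from \cite{KS18}. First, for continuous maps $f,g\colon S\to\V$ on a finite simplicial complex and $X\in\Db(\kk_S)$,
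\begin{equation}\label{eq:stab}
\dist(\RR f_*X,\RR g_*X)\leq\|f-g\|_\infty .
\end{equation}
Second, convolution with any object is $1$-Lipschitz, and $\kk_D$ is invertible when $D$ is a Euclidean ball. Thus $\kk_D\star(\cdot)$ is an isometry.

We often use that a proper surjection with convex fibers sends the constant sheaf to the constant sheaf. We also use that $\RR\Gamma_c(Z;\kk)=0$ when $Z$ is a closed half-space, or a closed convex set containing a half-line but no line \cite[\S4.2]{BP}. The next lemma is standard; compare \cite[\S4]{AI}.

\begin{lemma}\label{l:cone}
Let $H\to Q\xrightarrow{\phi}X\xrightarrow{+1}$ be a distinguished triangle. If $\chi_r$ vanishes on $H$, then $\dist(Q,X)\leq2r$.
\end{lemma}

\begin{proof}
The composite $K_r\star X\to X\to H[1]$ vanishes by naturality of $\chi_r$. So there is $\psi\colon K_r\star X\to Q$ with $\phi\psi=\chi_r$. The morphism $\chi_r-\psi\circ(K_r\star\phi)\colon K_r\star Q\to Q$ is killed by $\phi$, hence factors through $H$. By naturality it vanishes after precomposition with $\chi_r$. Therefore $(\phi\chi_{2r},\psi\chi_r)$ is a pair of $2r$-isomorphisms.
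\end{proof}

\subsection{Persistence diagrams}

A one-parameter module $M$ is \emph{q-tame} if the maps $M(a)\to M(b)$ have finite rank for $a<b$. Its diagram $\Dgm M$ is a multiset of points $(x,y)$ with $-\infty\leq x<y\leq+\infty$. We call $y-x$ the \emph{length} of the point. A \emph{$\theta$-matching} is a partial bijection between two diagrams that moves each coordinate by at most $\theta$ and leaves unmatched only points of length at most $2\theta$. It defines the bottleneck distance $d_B$. By \cite{CSGO}, we have $d_B=d_I$ on q-tame modules, and for $a<b$
\begin{equation}\label{eq:rank}
\#\{x<a,\ y>b\}\ \leq\ \rk\bigl(M(a)\to M(b)\bigr)\ \leq\ \#\{x\leq a,\ y\geq b\},
\end{equation}
where points of $\Dgm M$ are counted.

\subsection{Tame sheaves}

For $u\in\Sph$ and $F\in\Db(\kk_\V)$, define a one-parameter module by
\[
P_u(F)(s)=\bigoplus_j H^j_c(\{u\geq s\};F)=\bigoplus_jH^j_c\bigl([s,+\infty);\RR u_!F\bigr),
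\]
with restrictions as structure maps. We forget the cohomological degrees, which only strengthens our upper bounds. If $A$ is a nonempty compact convex set with support function $h_A$, then
\begin{equation}\label{eq:shift}
P_u(\kk_A\star F)(s)\simeq P_u(F)(s-h_A(u)).
\end{equation}
Indeed, the projection from $\{(z,y)\in A\times\V: u(z+y)\geq s\}$ onto $\{y:u(y)\geq s-h_A(u)\}$ is proper with convex fibers. Under \eqref{eq:shift}, $\chi_r$ induces the structure maps. So an $r$-isomorphism induces an $r$-interleaving.

We fix a closed convex cone $C\subset\V$ containing no line, and set
\[
\Omega=\{u\in\Sph: u<0\text{ on }C\setminus\{0\}\}.
\]
We say that $F$ is \emph{generated} by $F'$ if $F'$ has compact support and $F\simeq F'\star\kk_C$. For $C=\{0\}$ we get the objects with compact support, and $\Omega=\Sph$. For $C=\gamma^a$ we get the $\gamma$-compactly generated sheaves of \cite{BP}, and $\Omega=\operatorname{Int}(\gamma^\circ)\cap\Sph$.

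\begin{lemma}\label{l:gen}
Let $F$ be generated by $F'$.
\begin{enumerate}[(i)]
\item $P_u(F)\simeq P_u(F')$ for $u\in\Omega$, naturally in $F'$, and $P_u(F)=0$ for $u\notin\Omega$.
\item If $C\neq\{0\}$, then $\RR\Gamma_c(\V;F)=0$.
\item The map $u\mapsto P_u(F)$ is Lipschitz on $\Omega$ for $d_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Project $\{(y,c)\in\V\times C:u(y+c)\geq s\}$ to the first factor. For $u\in\Omega$, the projection is proper onto $\{u\geq s\}$ with convex fibers. For $u\notin\Omega$, each nonempty fiber contains a half-line and no line. This gives (i). Assertion (ii) follows from the K\"unneth formula. For (iii), note that $|u-v|\leq R\|u-v\|$ on the support of $F'$ if it lies in $B_R$.
\end{proof}

\begin{definition}
A sheaf $F=F'\star\kk_C$, with $F'\in\Db(\kk_\V)$ compactly supported, is \emph{tame} if all $P_u(F)$ are q-tame and if, for every $\eta>0$,
\[
N_\eta(F):=\sup_{u\in\Sph}\#\{\text{points of $\Dgm P_u(F)$ of length}>\eta\}<\infty .
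\]
For tame $F,G$ we set $\delta_u(F,G)=d_B(\Dgm P_u(F),\Dgm P_u(G))$ and $\delta=\sup_{u\in\Sph}\delta_u$.
\end{definition}

Applying \eqref{eq:shift} on $\R$ gives $\delta_u(F,G)\leq\dist(\RR u_!F,\RR u_!G)$. Together with \cite[\S6.3]{BP}, this yields
\begin{equation}\label{eq:chain}
\delta\leq\delta_{\mathfrak L}\leq\delta_{\mathrm{Lip}}\leq\dist .
\end{equation}
For $C=\gamma^a$, we likewise have $\delta\leq\delta_{\gamma^\circ}\leq\dist$, where $\delta_{\gamma^\circ}$ is the $\gamma$-linear integral sheaf metric of \cite[\S7.1]{BP}. From the definition of a matching,
\begin{equation}\label{eq:count}
\delta(F,G)<\eta/4\quad\Longrightarrow\quad N_\eta(F)\leq N_{\eta/2}(G).
\end{equation}

\begin{example}
Let $X$ be a constructible complex on a finite simplicial complex $S$, and let $f\colon S\to\V$ be continuous. Then $\RR f_*X\star\kk_C$ is tame. If $f$ is piecewise linear, $X$ is an iterated extension of shifted constant sheaves on closed simplices on which $f$ is affine, and their number bounds the number of bars. The general case follows by approximation, using \eqref{eq:stab} and \eqref{eq:count}. This covers the sheaves $\PH(f)$ of \cite{BP} on finite complexes and, by triangulation, all constructible sheaves with compact support.
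\end{example}

If $\X$ is a set of tame sheaves, we write $\widehat\X$ for the metric completion of $(\X,\dist)$, in which objects at distance zero are identified. The pseudo-metrics in \eqref{eq:chain}, and each $\delta_u$, extend to $\widehat\X$ by continuity.

\section{Morphisms invisible to linear forms}

Call a morphism of $\Db(\kk_\V)$ \emph{invisible} if it induces zero on $H^*_c(\Pi;\cdot)$ for $\Pi=\V$ and for every closed half-space $\Pi$. Call it a \emph{ghost} if it induces zero on cohomology sheaves. The first lemma is a case of the ghost lemma \cite{Chr}.

\begin{lemma}\label{l:ghost}
A composite of $n+2$ ghosts in $\Db(\kk_\V)$ is zero.
\end{lemma}

\begin{proof}
Over a field, flabby sheaves are injective. So every sheaf on $\V$ has injective dimension at most $n+1$ \cite[Ex.~II.10, Prop.~3.2.2]{KS90}. We show by induction on $g$ that a composite of $g+1$ ghosts with target $Y$ vanishes if all $H^j(Y)$ have injective dimension at most $g$.

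Embed each $H^j(Y)$ into an injective sheaf $I^j$, taking $I^j=H^j(Y)$ if the latter is injective. Since $\Hom(X,I^j[-j])=\Hom(H^j(X),I^j)$, these embeddings come from a morphism $Y\to I=\bigoplus I^j[-j]$, and every ghost with target $I$ is zero. If $g=0$, then $Y\simeq I$ and we are done. Otherwise the cohomology sheaves of the fiber $Y'$ of $Y\to I$ have injective dimension at most $g-1$. The last ghost lifts to $Y'$, and this lift composed with the preceding ghost is a ghost. The induction hypothesis applies.
\end{proof}

\begin{proposition}\label{p:nil}
A composite of $\nu$ invisible morphisms is zero.
\end{proposition}

\begin{proof}
Fix $x\in\V$. Let $W=\{(y,u)\in\V\times\V^*:u(y-x)\geq0\}$, and let $p,q$ be the projections of $\V\times\V^*$ to $\V$ and $\V^*$. Put $\mathscr G(X)=\RR q_!(p^{-1}X\otimes\kk_W)$. The stalks of $\mathscr G(X)$ are of the form $\RR\Gamma_c(\Pi;X)$, with $\Pi$ a closed half-space or $\V$. So $\mathscr G$ sends invisible morphisms to ghosts.

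The fiber of $W$ over $y$ is a closed half-space if $y\neq x$, and is $\V^*$ if $y=x$. Hence $\RR p_!\kk_W\simeq\kk_{\{x\}}[-n]$, and the projection formula gives a natural isomorphism
\[
\RR\Gamma_c(\V^*;\mathscr G(X))\simeq X_x[-n].
\]
The spectral sequence $H^i_c(\V^*;H^j\mathscr G(X))\Rightarrow H^{i+j-n}(X_x)$ has $n+1$ columns. An invisible morphism vanishes on it, and so raises the filtration of the abutment by one step. Thus a composite of $n+1$ invisible morphisms is a ghost. We conclude by Lemma \ref{l:ghost}.
\end{proof}

\begin{corollary}\label{c:torsion}
Assume that $\RR\Gamma_c(\V;H)=0$ and that $P_u(H)(s)\to P_u(H)(s+\rho)$ is zero for all $u$ and $s$. Then $\chi_{\nu\rho}$ vanishes on $H$.
\end{corollary}

\begin{proof}
By \eqref{eq:shift}, each morphism $K_{(j+1)\rho}\star H\to K_{j\rho}\star H$ is invisible.
\end{proof}

\section{From vineyards to interleavings}

\subsection{Barriers}

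For a one-parameter module $M$ and $a<b$, write $M[a,b]=\im(M(a)\to M(b))$. Let $M$ be q-tame and $\kappa>0$. We say that $(a,b)$ is \emph{$\kappa$-regular} for $M$ if $a<b-\kappa$ and every point $(x,y)$ of $\Dgm M$ with $x\leq a$ and $y\geq b-\kappa$ satisfies $x<a-\kappa$ and $y>b$.

A morphism $\alpha\colon M'\to M$ is \emph{$\kappa$-invertible} if there is a morphism $M\to M'(\cdot+\kappa)$ whose two composites with $\alpha$ are the structure maps.

\begin{lemma}\label{l:regular}
If $\alpha\colon M'\to M$ is $\kappa$-invertible and $(a,b)$ is $\kappa$-regular for $M$, then $\alpha$ induces an isomorphism $M'[a,b]\to M[a,b]$.
\end{lemma}

\begin{proof}
By \eqref{eq:rank}, the spaces $M[a-\kappa,b]$, $M[a,b]$ and $M[a,b-\kappa]$ have the same finite dimension. The image of $M'[a,b]$ contains $M[a-\kappa,b]$, so it equals $M[a,b]$. The map $M'(a)\to M'(b)$ factors through $M(a)\to M(b-\kappa)$, so $\dim M'[a,b]\leq\dim M[a,b]$.
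\end{proof}

\begin{definition}
Let $M_0,\dots,M_m$ be q-tame modules, let $g_1,\dots,g_m\geq0$, and put $\ell_i=g_1+\dots+g_i$, with $\ell_0=0$. We say that $(M_i)$ has \emph{$(\kappa,\rho)$-barriers for the steps $(g_i)$} if for every $s\in\R$ there are non-decreasing sequences $(a_i)$ and $(b_i)$ such that, for all $i$,
\[
s+\ell_i\leq a_i<b_i\leq s+\ell_i+\rho
\]
and $(a_i,b_i)$ is $\kappa$-regular for $M_i$.
\end{definition}

\begin{lemma}\label{l:barrier}
Let $\eta,\kappa>0$. Assume that $\Dgm M_{i-1}$ and $\Dgm M_i$ are $g_i$-matched, that $\ell_m\leq L$, and that each $\Dgm M_i$ has at most $N$ points of length $>\eta/2$. Then $(M_i)$ has $(\kappa,\rho)$-barriers for the steps $(g_i)$, with
\[
\rho=2\eta+\kappa+4\kappa N',\qquad N'=N(1+4L/\eta).
\]
\end{lemma}

\begin{proof}
Fix the matchings. A \emph{vine} is a maximal sequence of successively matched points $(x_i,y_i)\in\Dgm M_i$. Along a vine, $x_i-\ell_i$ and $y_i-\ell_i$ are non-increasing. Call a vine \emph{long} if one of its points has length $>\eta$.

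We first count the long vines. At step $j$, the length of a matched point changes by at most $2g_j$, and only points of length at most $2g_j$ are unmatched. So a vine of length $>\eta$ at the index $i$ is defined, and has length $>\eta/2$, at every index $j$ with $|\ell_j-\ell_i|\leq\eta/4$. Cover $[0,L]$ by at most $1+4L/\eta$ intervals of length $\eta/4$. For each interval containing some $\ell_j$, choose one such index $j$. Every long vine has length $>\eta/2$ at one of the chosen indices. Hence there are at most $N'$ long vines.

We now construct $(a_i)$. Start with $\xi=s$ and treat $i=0,\dots,m$ in turn. As long as some long vine satisfies $x_i-\ell_i\in[\xi-\kappa,\xi]$, replace $\xi$ by $\xi+2\kappa$. When there is no such vine left, put $a_i=\ell_i+\xi$. A vine that has caused a jump satisfies $x_j-\ell_j<\xi-\kappa$ from then on, because its left side does not increase and $\xi$ does not decrease. So each long vine causes at most one jump, and $\xi\leq s+2\kappa N'$ throughout.

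Construct $(b_i)$ in the same way from the coordinates $y_i$, starting at $s+2\kappa N'+\kappa+2\eta$. Both sequences are non-decreasing and lie in the required range, and $b_i-\kappa-a_i>\eta$. A point of $\Dgm M_i$ with $x\leq a_i$ and $y\geq b_i-\kappa$ therefore lies on a long vine. By construction it satisfies $x\notin[a_i-\kappa,a_i]$ and $y\notin[b_i-\kappa,b_i]$. So $(a_i,b_i)$ is $\kappa$-regular.
\end{proof}

\subsection{Gluing a chain of sheaves}

\begin{proposition}\label{p:glue}
Let $F_0,\dots,F_m$ be tame sheaves with $\dist(F_{i-1},F_i)<\eps$. Let $g_1,\dots,g_m\colon\V^*\to[0,\infty)$ be positively homogeneous of degree one and smooth away from $0$, with $\sum_i g_i\leq L$ on $\Sph$. Assume that for every $u\in\Sph$:
\begin{enumerate}[(a)]
\item $P_u(F_0),\dots,P_u(F_m)$ has $(2\eps,\rho)$-barriers for the steps $g_1(u),\dots,g_m(u)$;
\item $P_u(F_m),\dots,P_u(F_0)$ has $(2\eps,\rho)$-barriers for the steps $g_m(u),\dots,g_1(u)$.
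\end{enumerate}
Then $\dist(F_0,F_m)\leq L+8\nu\rho$.
\end{proposition}

\begin{proof}
We proceed in four steps.

\smallskip
\noindent(i) \emph{A sheaf on $\V\times I$.} Put $G_i=K_\eps\star F_{i-1}$. Let $\alpha_i=\chi_\eps\colon G_i\to F_{i-1}$, and let $\beta_i\colon G_i\to F_i$ be one half of a pair of $\eps$-isomorphisms. By \eqref{eq:shift}, $P_u(\alpha_i)$ and $P_u(\beta_i)$ are $2\eps$-invertible. Moreover $\alpha_i$ and $\beta_i$ induce isomorphisms on $H_c^*(\V;\cdot)$, since every $\chi_r$ does. Using bounded injective resolutions, represent
\[
F_0\xleftarrow{\alpha_1}G_1\xrightarrow{\beta_1}F_1\xleftarrow{\alpha_2}\cdots\xleftarrow{\alpha_m}G_m\xrightarrow{\beta_m}F_m
\]
by a diagram of complexes.

Let $I=[0,2m]$ and $p_i=2i-1$. Let $J_0,\dots,J_m$ be the components of $I\setminus\{p_1,\dots,p_m\}$, in increasing order. The diagram is a complex of sheaves on the product of $\V$ with the finite quotient of $I$ that collapses each $J_i$ to a point. Let $\mathscr F$ be its inverse image on $\V\times I$. It equals $F_i$ over each point of $J_i$ and $G_i$ over $p_i$, and its generization maps are $\alpha_i$ and $\beta_i$.

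\smallskip
\noindent(ii) \emph{Two interleaved thickenings.} A \emph{profile} is a map $A$ from $I$ to the nonempty compact convex subsets of $\V$ that is constant on each $J_i$ and satisfies $A(p_i)\supset A(J_{i-1})\cup A(J_i)$. The set $Z_A=\{(z,y,t)\in\V\times\V\times I:z\in A(t)\}$ is then closed. Put
\[
Q(A)=\RR\sigma_!(\kk_{Z_A}\otimes\mathrm{pr}^{-1}\mathscr F),\qquad\sigma(z,y,t)=z+y,\quad\mathrm{pr}(z,y,t)=(y,t).
\]
An inclusion $A\subset A'$ induces $Q(A')\to Q(A)$, functorially. The addition map $B_r\times Z_A\to Z_{A+B_r}$ is proper and surjective with convex fibers. So $K_r\star Q(A)\simeq Q(A+B_r)$ naturally in $A$, and $\chi_r$ corresponds to the inclusion $A\subset A+B_r$.

Let $D$ be a Euclidean ball centered at $0$. Since the $g_i$ are smooth, if $D$ is large then $h_D-\sum_{j\in T}g_j$ is convex for every $T\subset\{1,\dots,m\}$, and hence is a support function. Define profiles $A$ and $A'$ by
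\begin{align*}
h_{A(J_i)}&=h_D-(g_1+\dots+g_i),& A(p_i)&=A(J_{i-1}),\\
h_{A'(J_i)}&=h_D-(g_{i+1}+\dots+g_m),& A'(p_i)&=A'(J_i).
\end{align*}
For all $t$ we have $A(t)\subset D\subset A'(t)+B_L$ and $A'(t)\subset D\subset A(t)+B_L$. These inclusions give a pair of $L$-isomorphisms, so
\begin{equation}\label{eq:middle}
\dist(Q(A),Q(A'))\leq L .
\end{equation}

\smallskip
\noindent(iii) \emph{Comparison with $F_0$.} Restriction to $t=0$ gives a distinguished triangle
\[
H\to Q(A)\to\kk_D\star F_0\xrightarrow{+1},
\]
where $H$ is defined like $Q(A)$ with $I$ replaced by $(0,2m]$.

Fix $u\in\Sph$. Put $M_i=P_u(F_i)$, $M'_i=P_u(G_i)$ and $\ell_i=g_1(u)+\dots+g_i(u)$. Let $\ell(t)$ be $\ell_i$ on $J_i$ and $\ell_{i-1}$ at $p_i$, and let $\pi\colon\V\times I\to I$ be the projection. Integrating out $z$ as in \eqref{eq:shift}, we get
\[
P_u(H)(s+h_D(u))\simeq H^*_c\bigl((0,2m];\mathscr M_s\bigr),\qquad\mathscr M_s=\RR\pi_!\bigl(\mathscr F\otimes\kk_{\{u(y)\geq s+\ell(t)\}}\bigr).
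\]
The total cohomology sheaf of $\mathscr M_s$ is constant on each $J_i$, and is described by the zigzag
\[
M_0(s+\ell_0)\leftarrow M'_1(s+\ell_0)\to M_1(s+\ell_1)\leftarrow M'_2(s+\ell_1)\to\cdots\to M_m(s+\ell_m).
\]
The half-open cell $J_m$ does not contribute to cohomology with compact supports. So the $H^0_c$ and $H^1_c$ of this sheaf on $(0,2m]$ are the kernel and cokernel of
\[
\partial_s\colon\bigoplus_{i=0}^{m-1}M'_{i+1}(s+\ell_i)\longrightarrow\bigoplus_{i=0}^{m-1}M_i(s+\ell_i),\qquad(v_1,\dots,v_m)\mapsto(\alpha_{i+1}v_{i+1}-\beta_iv_i)_i .
\]
Here $\beta_0v_0=0$, and structure maps are omitted from the notation. We obtain an exact sequence, natural in $s$,
\begin{equation}\label{eq:ses}
0\to\coker\partial_s\to P_u(H)(s+h_D(u))\to\ker\partial_s\to0 .
\end{equation}

Take the sequences $(a_i)$ and $(b_i)$ given by (a) for this $s$. They are non-decreasing, so the same formula defines a map
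\[
\partial\colon\bigoplus_{i=0}^{m-1}M'_{i+1}[a_i,b_i]\longrightarrow\bigoplus_{i=0}^{m-1}M_i[a_i,b_i].
\]
It is triangular, and its diagonal entries $\alpha_{i+1}$ are isomorphisms by Lemma \ref{l:regular}. So $\partial$ is an isomorphism. Since $s+\ell_i\leq a_i<b_i\leq s+\rho+\ell_i$, the morphism of two-term complexes $\partial_s\to\partial_{s+\rho}$ factors through $\partial$. It therefore vanishes on kernels and on cokernels. By \eqref{eq:ses}, the maps $P_u(H)(s)\to P_u(H)(s+2\rho)$ are zero for all $s$.

The same computation with $\V$ in place of the half-space gives a triangular map whose diagonal entries are isomorphisms. Hence $\RR\Gamma_c(\V;H)=0$. Corollary \ref{c:torsion} and Lemma \ref{l:cone} now give
\[
\dist(Q(A),\kk_D\star F_0)\leq4\nu\rho .
\]

\smallskip
\noindent(iv) \emph{Conclusion.} Reversing $I$ exchanges the roles of the $\alpha_i$ and the $\beta_i$. So (b) gives $\dist(Q(A'),\kk_D\star F_m)\leq4\nu\rho$ in the same way. Add these two bounds to \eqref{eq:middle}, and recall that $\kk_D\star(\cdot)$ is an isometry.
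\end{proof}

\section{Lengths for integral sheaf metrics}

\subsection{The vineyard inequality}

We begin with a finite form of the inequality. Its error term does not involve the number of sheaves in the chain.

\begin{proposition}\label{p:finite}
Let $F_0,\dots,F_m$ be tame sheaves and $\eps,\eta>0$. Assume that $\dist(F_{i-1},F_i)<\eps$ and $N_{\eta/2}(F_i)\leq N$ for all $i$, and that $\sum_i\delta_u(F_{i-1},F_i)\leq L$ for all $u\in\Sph$. Then
\[
\dist(F_0,F_m)\leq L+321\,\nu\,\bigl(\eta+\eps(N+1)(1+L/\eta)\bigr).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{l:gen}, the function $u\mapsto\delta_u(F_{i-1},F_i)$ is Lipschitz on $\Omega$ and zero elsewhere. Extend its restriction to $\Omega$ to a continuous function $e_i\geq0$ on $\Sph$. We can arrange that $\sum e_i\leq L$ everywhere: if $L>0$, multiply all the $e_i$ by $L/\max(L,\sum e_j)$, and if $L=0$, take $e_i=0$. Choose homogeneous functions $g_i$, smooth away from $0$, with $e_i<g_i<e_i+\eta/m$ on $\Sph$.

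For every $u$, the diagrams of $P_u(F_{i-1})$ and $P_u(F_i)$ are $g_i(u)$-matched, and $\sum g_i(u)\leq L+\eta$. Lemma \ref{l:barrier} gives $(2\eps,\rho)$-barriers in both directions, with
\[
\rho=2\eta+2\eps+8\eps N(5+4L/\eta)\leq40\bigl(\eta+\eps(N+1)(1+L/\eta)\bigr).
\]
Proposition \ref{p:glue} gives $\dist(F_0,F_m)\leq L+\eta+8\nu\rho$.
\end{proof}

For a path $F_\bullet=(F_t)_{0\le t\le1}$ and a pseudo-metric $d$, let $\Len_d(F_\bullet)$ be the supremum of $\sum_id(F_{t_{i-1}},F_{t_i})$ over all partitions of $[0,1]$. We write $\Len_u$ for $\Len_{\delta_u}$.

\begin{theorem}\label{th:main}
Let $\X$ be a set of tame sheaves, and let $F_\bullet$ be a path in $\widehat\X$ that is continuous for $\dist$. Then
\[
\dist(F_0,F_1)\leq\sup_{u\in\Omega}\Len_u(F_\bullet).
\]
\end{theorem}

\begin{proof}
We may assume that the right side $L$ is finite. Fix $\eta>0$. The image of the path is compact, so it is covered by finitely many open balls of radius $\eta/16$ centered in $\X$. By \eqref{eq:count}, there is $N$ such that $N_{\eta/2}(G)\leq N$ for every $G\in\X$ within $\eta/16$ of the path.

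Let $0<\eps<\eta/4$. Choose a partition $t_0<\dots<t_m$ with $\dist(F_{t_{i-1}},F_{t_i})<\eps/2$, and choose $G_i\in\X$ with $\dist(G_i,F_{t_i})<\eps/(4m)$. Then $\dist(G_{i-1},G_i)<\eps$, and $\sum_i\delta_u(G_{i-1},G_i)\leq L+\eps$ for all $u$. Proposition \ref{p:finite} gives
\[
\dist(F_0,F_1)\leq L+2\eps+321\,\nu\,\bigl(\eta+\eps(N+1)(1+(L+\eps)/\eta)\bigr).
\]
Let $\eps\to0$, and then $\eta\to0$.
\end{proof}

\begin{corollary}\label{c:length}
For every path as in Theorem \ref{th:main},
\[
\Len_\delta=\Len_{\delta_{\mathfrak L}}=\Len_{\delta_{\mathrm{Lip}}}=\Len_{\dist}.
\]
In particular, a continuous path with constant linear projected barcodes is constant. If the path is Lipschitz for $\delta$, then it is Lipschitz for $\dist$, and for almost every $t$
\[
\lim_{h\to0}\frac{\delta(F_t,F_{t+h})}{|h|}=\lim_{h\to0}\frac{\dist(F_t,F_{t+h})}{|h|}.
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{th:main} to each piece of a partition and sum. This gives $\Len_{\dist}\leq\Len_\delta$, and \eqref{eq:chain} gives the other inequalities. The speed of a Lipschitz path exists almost everywhere and integrates to the length on every subinterval \cite[\S2.7]{BBI}. This proves the last statement.
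\end{proof}

\begin{remark}
Let $f,g\colon S\to\V$ be piecewise linear maps on a finite complex, and take $F_t=\PH((1-t)f+tg)$. Then
\[
\delta(F_0,F_1)\leq\dist(F_0,F_1)\leq\sup_{u\in\Omega}\Len_u(F_\bullet)\leq\|f-g\|_\infty .
\]
So the convolution distance is bracketed by two quantities that involve only the persistence of real-valued functions on $S$, and the upper one refines the stability theorem. The function $u\mapsto\Len_u$ is lower semicontinuous on $\Omega$, so any dense set of directions gives the same supremum.
\end{remark}

\subsection{Paths of small diameter}

A vineyard can be long while staying close to its starting point. The next result covers this case, and applies in particular to every continuous path along which $\delta(F_0,F_t)<\theta$. When the number of bars is bounded, it says that the projected barcode map is Lipschitz light in the sense of Cheeger and Kleiner \cite{CK}.

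\begin{theorem}\label{th:light}
Let $F_0,\dots,F_m$ be tame sheaves and $\theta>0$. Assume that $\dist(F_{i-1},F_i)<\theta/2$ and $\delta(F_0,F_i)<\theta$ for all $i$. Then
\[
\dist(F_0,F_m)\leq64\,\nu\,(N_\theta(F_0)+1)\,\theta .
\]
\end{theorem}

\begin{proof}
Put $N=N_\theta(F_0)$, and fix $u$ and $s$. The intervals $[a-2\theta,a+\theta]$, for $a=s+4\theta j$ and $0\leq j\leq N$, are disjoint. So one of them contains no first coordinate of a point of $\Dgm P_u(F_0)$ of length $>\theta$. Similarly, there is $b=s+4\theta(N+2+j)$, with $0\leq j\leq N$, such that $[b-2\theta,b+\theta]$ contains no second coordinate of such a point.

Let $(x,y)\in\Dgm P_u(F_i)$ satisfy $x\leq a$ and $y\geq b-\theta$. Its length is at least $7\theta$, so a $\theta$-matching sends it to a point of $\Dgm P_u(F_0)$ of length $>\theta$. By the choice of $a$ and $b$, we get $x<a-\theta$ and $y>b$. Thus $(a,b)$ is $\theta$-regular for all the $P_u(F_i)$. The constant sequences $a_i=a$ and $b_i=b$ are barriers for the zero steps, in both directions, with $\rho=8(N+1)\theta$. Apply Proposition \ref{p:glue} with $g_i=0$ and $\eps=\theta/2$.
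\end{proof}

\subsection{An example}\label{s:example}

Let $\V$ be the Euclidean plane and $C=\{0\}$. Assume that $\kk$ contains distinct elements $\lambda,\mu\notin\{0,1\}$. Let $E_{\lambda,a}$ be the rank one local system with monodromy $\lambda$ on the circle of center $0$ and radius $a$. Its global cohomology vanishes. So for every $u$, the diagram of $P_u(E_{\lambda,a})$ is the single point $(-a,a)$, whatever $\lambda$ is.

For $r<a$, the sheaf $K_r\star E_{\lambda,a}$ is a local system with monodromy $\lambda$ on the closed annulus of radii $a\pm r$. Moreover $\chi_{2r}$ is nonzero on $E_{\lambda,a}$, as one sees on stalks. Suppose that $E_{\lambda,a}$ is a summand of a sheaf that is $r$-isomorphic to $\bigoplus_jE_{\lambda_j,a_j}$, where $a$ and all $a_j$ exceed $r$. Then there is a nonzero morphism $K_r\star E_{\lambda_j,a_j}\to E_{\lambda,a}$ for some $j$, and therefore
\begin{equation}\label{eq:circle}
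\lambda_j=\lambda\quad\text{and}\quad|a_j-a|\leq r .
\end{equation}

\emph{Paths cannot be dispensed with.} By \eqref{eq:circle}, $\dist(E_{\lambda,1},E_{\mu,1})\geq1$. This distance is finite, because \eqref{eq:stab} places both sheaves within $1$ of zero. Now take $\kk=\mathbb C$ and $\mu=\bar\lambda$. For a real analytic function $f$ on the circle, $\RR f_*E_{\mu,1}$ is the complex conjugate of $\RR f_*E_{\lambda,1}$. The latter is a sum of shifted constant sheaves on intervals \cite{KS18}, so the two are isomorphic. By approximation and \eqref{eq:stab}, $\delta_{\mathrm{Lip}}(E_{\lambda,1},E_{\mu,1})=0$. Hence neither of the sufficient conditions proposed in \cite[\S6.7]{BP} implies equality for pairs.

\emph{The order $N$ in Theorem \ref{th:light} is optimal.} Let
\[
F_0=E_{\lambda,N+1}\oplus\bigoplus_{j=2}^NE_{\mu,N+j},\qquad F_1=\bigoplus_{j=1}^{N-1}E_{\mu,N+j}\oplus E_{\lambda,2N}.
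\]
Move the circle carrying $\lambda$ outwards by continuously exchanging its radius with that of the next circle, $N-1$ times in succession. This is a continuous path from $F_0$ to $F_1$ with $\delta(F_0,F_t)\leq1/2$ for all $t$. We have $N_1(F_0)=N$, while \eqref{eq:circle} gives $\dist(F_0,F_1)\geq N-1$.

\section{Compactness and intermediate metrics}

In this section $\kk$ is finite, and $C$ and $B_1$ are semialgebraic. A set $\X$ of tame sheaves is \emph{bounded} if its members have generators that are supported in a common compact set and have cohomology in a common finite range of degrees.

\subsection{A compactness criterion}

We approximate sheaves by iterated cones of objects attached to half-spaces. Approximation by iterated cones of cotangent fibers is studied in \cite{ABC,GVZ}, and a precompactness criterion for modules in terms of grids is given in \cite{BGS}.

Fix a compact convex polytope $\Delta\subset\V$. Call a set $\mathscr S\subset\Db(\kk_\V)$ \emph{small} if its members are supported in $\Delta$, have cohomology in a common finite range of degrees, and satisfy, for every $\eta>0$,
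\[
\sup_{X\in\mathscr S,\ u\in\Omega,\ s\in\R}\rk\bigl(P_u(X)(s)\to P_u(X)(s+\eta)\bigr)<\infty .
\]
An \emph{elementary} object is a finite direct sum of shifts of Verdier duals $\mathrm D\kk_A$, where the $A\subset\Delta$ are convex polytopes.

\begin{lemma}\label{l:step}
Let $\mathscr S$ be small and $\eta>0$. For each $X\in\mathscr S$ there is a distinguished triangle $X^1\to X\to T_X\xrightarrow{+1}$ such that:
\begin{enumerate}[(i)]
\item the $T_X$ belong to a finite list of elementary objects;
\item the composite $K_\eta\star X^1\to X^1\to X$ vanishes on $P_u$ for all $u\in\Omega$;
\item the set of the $X^1$ is small.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a finite subset of $\Omega$ such that every $u\in\Omega$ is within $\eta/6$, uniformly on $\Delta$, of one of its elements $v$. Given $s$, choose $c\in\frac\eta3\mathbb Z$ with $s-\eta/2\leq c\leq s-\eta/6$. Put $A=\Delta\cap\{v\geq c\}$ and $A^+=\Delta\cap\{v\geq c-\eta/3\}$. Then
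\begin{equation}\label{eq:sandwich}
\Delta\cap\{u\geq s\}\ \subset\ A\ \subset\ A^+\ \subset\ \Delta\cap\{u\geq s-\eta\}.
\end{equation}
Only finitely many pairs $(A,A^+)$ occur. For each of them, the image $U$ of $H^*(A^+;X)\to H^*(A;X)$ has bounded dimension and lies in bounded degrees. Choose homogeneous linear forms on $H^*(A;X)$ that restrict to a basis of $U^*$. By Verdier duality, $H^j(A;X)^*=\Hom(X,\mathrm D\kk_A[-j])$. So these forms, taken for all pairs, define a morphism $X\to T_X$ satisfying (i). Let $X^1$ be its fiber.

The chosen forms vanish on the image of $H^*(A;X^1)$. So the map $H^*(A^+;X^1)\to H^*(A;X)$, whose image lies in $U$, is zero. By \eqref{eq:sandwich}, $P_u(X^1)(s-\eta)\to P_u(X)(s)$ is zero. This is (ii).

Finally, $\mathrm D\kk_A$ is a shift of the constant sheaf on the relative interior of $A$, so $\dim P_u(\mathrm D\kk_A)(s)\leq1$. Assertion (iii) follows from the long exact sequence.
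\end{proof}

\begin{theorem}\label{th:compact}
A bounded set $\X$ of tame sheaves is totally bounded for $\dist$ if and only if it is totally bounded for $\delta$.
\end{theorem}

\begin{proof}
One implication follows from \eqref{eq:chain}. Conversely, assume that $\X$ is totally bounded for $\delta$. By \eqref{eq:count}, each $N_\eta$ is bounded on $\X$. By \eqref{eq:rank} and Lemma \ref{l:gen}, the generators then form a small set, for a suitable $\Delta$.

Fix $\eta>0$ and put $r=\nu\eta$. Let $F\in\X$ have generator $X^0$. Applying Lemma \ref{l:step} $\nu$ times, we get morphisms $X^\nu\to\dots\to X^0$. The cone $T$ of their composite is an iterated extension of $\nu$ elementary objects taken from a finite list. Spaces of morphisms between semialgebraically constructible objects are finite-dimensional, and $\kk$ is finite. So $T$ belongs to a finite list of isomorphism classes, independent of $F$.

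The morphism $K_r\star X^\nu\to X^0$ is the composite of the $\nu$ morphisms
\[
K_{(j+1)\eta}\star X^{j+1}\to K_{j\eta}\star X^j ,
\]
each of which vanishes on $P_u$ for $u\in\Omega$. After convolution with $\kk_C$ they become invisible, by Lemma \ref{l:gen}. (If $C=\{0\}$, the case $\Pi=\V$ follows from the compactness of the supports.) By Proposition \ref{p:nil}, the morphism $K_r\star X^\nu\star\kk_C\to F$ is zero.

Put $E=T\star\kk_C$ and let $i_F\colon F\to E$ be the natural morphism. The vanishing just proved gives $p_F\colon K_r\star E\to F$ with
\[
p_F\circ(K_r\star i_F)=\chi_r .
\]
The set $\Hom(K_r\star E,E)$ is finite, so the pair $(E,i_Fp_F)$ takes finitely many values as $F$ varies. Suppose that $F$ and $G$ give the same pair. Put $f=p_G\circ(K_r\star i_F)$ and $g=p_F\circ(K_r\star i_G)$. Then
\begin{align*}
g\circ(K_r\star f)&=p_F\circ\bigl(K_r\star(i_Gp_G)\bigr)\circ(K_{2r}\star i_F)\\
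&=p_F\circ\bigl(K_r\star(i_Fp_F)\bigr)\circ(K_{2r}\star i_F)=\chi_{2r},
\end{align*}
and symmetrically for $G$. Thus $\X$ is a finite union of sets of diameter at most $\nu\eta$.
\end{proof}

\subsection{Metrics between $\delta$ and $\dist$}

\begin{theorem}\label{th:between}
Let $\X$ be a bounded set of tame sheaves. Let $d$ be a metric on $\widehat\X$ with $\delta\leq d\leq\dist$. Then $d$ and $\dist$ define the same topology, and assign the same length to every continuous path.
\end{theorem}

\begin{proof}
Suppose that $x_j\to x$ for $d$. Choose $F_j\in\X$ with $\dist(F_j,x_j)\to0$. Then $\delta(F_j,x)\to0$, so the set $\{F_j\}$ is totally bounded for $\delta$. By Theorem \ref{th:compact}, every subsequence of $(F_j)$ has a further subsequence converging for $\dist$ to some $x'\in\widehat\X$. As $d\leq\dist$, we have $d(x,x')=0$, and so $x'=x$. Hence $x_j\to x$ for $\dist$, and the two topologies agree. For a continuous path, $\Len_\delta\leq\Len_d\leq\Len_{\dist}$, and the outer terms are equal by Corollary \ref{c:length}.
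\end{proof}

\section{The case of multi-parameter persistence modules}

Let $\kk$ again be any field. Let $\V=\R^n$ with the supremum norm, $\gamma=(-\infty,0]^n$ and $C=\gamma^a=[0,\infty)^n$. Fix a cube $\square=[0,R]^n$. Let $\mathscr P$ be the set of isomorphism classes of $n$-parameter modules having a finite presentation with all degrees in $\square$. Any two finitely presented modules belong to such a set after a common translation. The completion $\widehat{\mathscr P}$ for $d_I$ is a space of q-tame modules, taken up to distance zero \cite{BGS}.

\subsection{Modules as tame sheaves}

We recall the dictionary of \cite{BP21} and \cite[\S3]{BP} in the form that we need. To the free module with one generator in degree $p$, associate $\kk_{p+C}$. The complex $\RR\!\Hom(\kk_{p+C},\kk_{q+C})$ is $\kk$ if $p\leq q$. Otherwise it is zero, since $(q+C)\setminus(p+C)$ is then star-shaped about $q$. Using finite free resolutions, we get a fully faithful contravariant functor $M\mapsto F_M$, where $F_M$ is a sheaf with stalks $M(x)^*$. Since $K_r\star\kk_{p+C}\simeq\kk_{p-(r,\dots,r)+C}$, this functor turns shifts into convolutions, and
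\[
d_I(M,M')=\dist(F_M,F_{M'}).
\]
For $p\in\square$ and $F=\kk_{p+C}$, the natural morphisms
\[
F\leftarrow F\star\kk_C\to(F\otimes\kk_\square)\star\kk_C
\]
are isomorphisms. The same therefore holds for $F=F_M$ with $M\in\mathscr P$, because $M$ has a finite free resolution with degrees in $\square$. So $\mathscr P$ is identified with a bounded set of tame sheaves. Up to duality and a change of sign, $P_u(F_M)$ is the persistent homology of a free resolution of $M$ filtered by the positive linear form $-u$.

The next lemma is \cite[Cor.~5.1]{Vip}, with the added requirement that the path stay in $\mathscr P$.

\begin{lemma}\label{l:geodesic}
Two modules $M,M'\in\mathscr P$ at finite distance are joined in $\mathscr P$ by a continuous path of length $d_I(M,M')$. Consequently, $d_I$ is a length metric on $\widehat{\mathscr P}$.
\end{lemma}

\begin{proof}
Let $r=d_I(M,M')$. By \cite[Thms.~4.4 and 6.1]{Les}, $M$ and $M'$ have finite presentations with the same matrix, in which corresponding degrees differ by at most $r$. Let $c\colon\R^n\to\square$ be the coordinatewise retraction, which is monotone and $1$-Lipschitz. Applying $c$ to the degrees of a presentation computes the left Kan extension along $c$, so the resulting module does not depend on the presentation. For $M$ and $M'$ it returns the module itself, as they have presentations in $\square$. We may thus assume that all degrees lie in $\square$. Interpolating the degrees linearly gives an $r$-Lipschitz path in $\mathscr P$. Finally, the completion of a length space is a length space.
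\end{proof}

\subsection{Two characterizations of the interleaving distance}

\begin{theorem}\label{th:minmax}
Over any field, for $M,M'\in\mathscr P$ at finite distance,
\[
d_I(M,M')=\min_{M_\bullet}\ \sup_{u\in\Omega}\ \Len_u(M_\bullet),
\]
where $M_\bullet$ runs over the $d_I$-continuous paths from $M$ to $M'$ in $\widehat{\mathscr P}$.
\end{theorem}

\begin{proof}
Theorem \ref{th:main} shows that no path gives less than $d_I(M,M')$. Since $\delta_u\leq d_I$, the path of Lemma \ref{l:geodesic} gives equality.
\end{proof}

\begin{theorem}\label{th:unique}
Assume that $\kk$ is finite. Let $d$ be a metric on $\widehat{\mathscr P}$ with $\delta\leq d\leq d_I$, for instance one with $\delta_{\gamma^\circ}\leq d\leq d_I$. Then the length metric induced by $d$ is $d_I$. In particular, $d_I$ is the only length metric satisfying these inequalities.
\end{theorem}

\begin{proof}
By Theorem \ref{th:between}, $d$ and $d_I$ have the same continuous paths and the same lengths. We conclude by Lemma \ref{l:geodesic}.
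\end{proof}

\begin{remark}
(a) The finiteness of $\kk$ serves only to show that $d$ and $d_I$ define the same topology. Over an arbitrary field, the conclusion holds for the metrics with this property.

(b) For $n=2$ and $\kk$ finite, it is NP-hard to approximate $d_I$ within any factor less than $3$ \cite{BBK}. So, unless $\mathrm P=\mathrm{NP}$, a metric on $\widehat{\mathscr P}$ between $\delta_{\gamma^\circ}$ and $d_I$ cannot be both a length metric and computable in polynomial time on $\mathscr P$.
\end{remark}

\end{document}
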